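\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\RR}{\mathscr R}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf The Optimal Exponent in the Transportation Cost Inequality
on Path Spaces with Uniform Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Brownian motion on a complete $d$-dimensional manifold with
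$\Ric\ge-K$, the known constant in Talagrand's inequality on the path
space over $[0,T]$, with the uniform distance, grows like $\e^{KT}$.
We show that the optimal growth is $\e^{\theta_dKT}$ up to a
subexponential factor, where $\theta_d=(d-1)/8$ for $d\le5$ and
$\theta_d=(d-3)/(d-1)$ for $d\ge5$. The same holds, with $N$ in place of
$d$, under the condition $CD(-K,N)$ for drifts with bounded curl.
Hyperbolic space shows that the exponent cannot be lowered.
\end{abstract}

\section{Introduction}

Talagrand's inequality \cite{T} bounds the squared Wasserstein distance to
a Gaussian measure by the relative entropy. Fang, Wang and Wu \cite{FWW}
proved it, with the uniform distance, for the law of a diffusion on a
manifold. They assumed a lower curvature bound and a growth condition on
the drift. Wang \cite{W13} removed the growth condition by a coupling
argument going back to \cite{WZ}. He also proved that the inequality, with
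the constant of \cite{FWW}, is equivalent to the curvature bound. See
\cite{LC,CTT} for evolving metrics and non-convex boundaries. In negative
curvature the constant grows exponentially in time. Here we determine the
best exponent in every finite dimension.

Let $M$ be a connected complete Riemannian manifold of dimension $d\ge2$,
without boundary, and let $\rho$ be its distance. Let $\LL=\Delta+Z$ for a
smooth vector field $Z$, and let $X_t$ be the diffusion generated by
$\frac12\LL$, with semigroup $P_t$. Write $\mu_x$ for the law of
$(X_t)_{t\in[0,T]}$ started at $x$. Fix $o\in M$ and put $\mu=\mu_o$. Let
$W_{2,d_\infty}$ be the $L^2$-Wasserstein distance associated with
\[
d_\infty(\gamma,\gamma')=\sup_{t\in[0,T]}\rho(\gamma_t,\gamma'_t).
\]
If $\Ric-\nabla Z\ge-K$, the diffusion is non-explosive, and by
\cite{FWW,W13}
\begin{equation}\label{old}
W_{2,d_\infty}^2(F\mu,\mu)\le2\,\frac{\e^{KT}-1}{K}\,\mu(F\log F),
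\qquad F\ge0,\ \mu(F)=1.
\end{equation}
We use the curvature-dimension condition $CD(-K,N)$, that is,
\begin{equation}\label{CD}
\Ric-\nabla Z-\frac{Z\otimes Z}{N-d}\ge-K,
\end{equation}
where $K>0$, $N\in[d,\infty)$, and $Z=0$ if $N=d$. We identify vector
fields with $1$-forms, write $\curl$ for their exterior derivative, and
assume that for some $\beta\ge0$
\begin{equation}\label{curl}
|\curl Z|\le\beta K.
\end{equation}
This holds with $\beta=0$ for every gradient drift. Put
\[
\theta_N=\begin{cases}
\dfrac{N-1}{8},&N\le5,\\[3mm]
\dfrac{N-3}{N-1},&N>5.
\end{cases}
\]

\begin{thm}\label{T1}
Assume \eqref{CD} and \eqref{curl}. There is a constant $c$, depending only
on $N$ and $\beta$, such that for all $o\in M$ and $T>0$
\begin{equation}\label{main}
W_{2,d_\infty}^2(F\mu,\mu)\le
2\Lambda(KT)\,\frac{\e^{\theta_NKT}-1}{\theta_NK}\,\mu(F\log F),
\qquad F\ge0,\ \mu(F)=1,
\end{equation}
where $\Lambda(s)=(2+s)^c$ if $N>5$ and
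$\Lambda(s)=(2+s)^{c\log(2+s)}$ if $N\le5$.
For every $d\ge2$, $N\ge d$ and $K>0$, the number $\theta_N$ cannot be
replaced by a smaller one, even when $\beta=0$.
\end{thm}

In particular, the theorem applies with $N=d$ to Brownian motion on every
complete manifold with $\Ric\ge-K$. No upper curvature bound, injectivity
radius or topological assumption is involved. In dimensions $2,3,4,5$ the
exponent $K$ becomes $K/8$, $K/4$, $3K/8$, $K/2$. Since $\theta_N\to1$ as
$N\to\infty$, the exponent of \eqref{old} is the limiting one. By Wang's
equivalence, some prefactor in \eqref{main} is necessary. We do not know
its optimal order, nor whether \eqref{curl} can be dropped.

The dimension is known to improve gradient estimates and Wasserstein
contraction by additive terms \cite{BL,W11,BGG,EKS}, and equality in the
contraction is rigid \cite{ZL}. These results leave the factor $\e^{Kt}$ in
place. We know of no earlier bound with a smaller exponent under \eqref{CD}
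alone, even for the law of $X_T$. The number $(d-1)K/8$ is Cheng's bound
\cite{Ch} on the bottom of the spectrum of $-\frac12\Delta$. The rate in
the intermediate estimate \eqref{L1} below corresponds to the spectral
threshold in the splitting theorem of Li and Wang \cite{LW}.

The proof rests on a gradient estimate for cylindrical functions. We
construct a positive martingale $r_t$ with two properties. It dominates a
transport of gradients along the path. Moreover, for $f$ on $M$, the
function $\E[r_tf(X_\sigma)]$ of $(t,\sigma)$ solves a one-dimensional heat
equation. This equation survives, up to a controlled error, for the path
functionals that we need, and the maximum principle then gives the
exponent. We use Bismut's formula \cite{Bi,EL} and the freedom to rotate
the noise in an adapted way \cite{Dr,CM}. Other stochastic approaches to
Li--Yau type estimates are in \cite{AT,WC}. The passage to \eqref{main}
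adapts the Hamilton--Jacobi method of \cite{BGL,Ku}. The approximation by
partitions and by conformal changes follows \cite{FWW,TW}.

The following example proves the last assertion of Theorem \ref{T1}.

\paragraph{Example 1.1.}
By scaling we may take $K=N-1$. Let $M=\{(x,y)\in\R^{d-1}\times(0,\infty)\}$
with the metric $y^{-2}(|\dd x|^2+\dd y^2)$, and let
$Z=-(N-d)\nabla\log y$. We have $\Ric=-(d-1)g$ and
$\nabla^2\log y=\dd\log y\otimes\dd\log y-g$, so \eqref{CD} holds with
equality. Starting from $(0,1)$,
\[
y_t=\e^{w_t-(N-1)t/2},\qquad x^1_t=\int_0^ty_s\,\dd w'_s,
\]
with independent Brownian motions $w,w'$. Take
$f=\arctan(x^1/(1+y))$ and $a=\min\{2,(N-1)/2\}$. Then
$|\nabla f|^2\le\min\{1,y^2\}\le y^a$, whence
\[
\E|\nabla f|^2(X_T)\le\e^{-a(N-1-a)T/2}=\e^{-\theta_NKT}.
\]
On the other hand, $\Var f(X_T)\to\Var(\arctan x^1_\infty)>0$. Suppose that
$W_{2,d_\infty}^2(F\mu,\mu)\le C_T\,\mu(F\log F)$ for all densities $F$.
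The law of $X_T$ then satisfies the same inequality, which implies
$2\Var f(X_T)\le C_T\E|\nabla f|^2(X_T)$ by \cite{OV,BGL}. Hence
$\liminf_{T\to\infty}\e^{-\theta_NKT}C_T>0$.

\medskip
Section 2 treats manifolds of bounded geometry, with constants that do not
depend on the bounds. The proof of the comparison principle used there is
deferred to the Appendix. Section 3 removes the bounded geometry
assumption, and Section 4 deals with random starting points.

\section{The case with bounded geometry}

In this section we assume \eqref{CD}, \eqref{curl} and

\medskip\noindent
$(H)$\quad the curvature tensor, $Z$, and all their covariant derivatives
are bounded.

\medskip\noindent
This assumption is used only qualitatively. By Schauder estimates in
exponential charts, $P_t$ and its analogue on vector fields preserve
$C_b^\infty$, and for $t>0$ the operator $P_t$ maps bounded measurable
functions into $C_b^\infty$. This justifies the differentiations below and
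makes the local martingales true martingales.

Until Subsection 2.4 we rescale the metric so that $K=A:=N-1$. We fix one
of the pairs
\begin{equation}\label{pairs}
(\kappa,p)=(A^2/8,\,7)\quad\text{(any $A$)},\qquad
(\kappa,p)=(A-2,\,0)\quad\text{($A>4$)}.
\end{equation}
The letter $c$ denotes a constant that depends only on $N$ and $\beta$ and
may increase from line to line. All these constants are locally bounded in
$(N,\beta)$, with $N>5$ for the second pair. Put
$\Lambda_p(s)=(2+s)^{c+cp\log(2+s)}$.

\begin{prp}\label{grad}
Let $0<t_1<\dots<t_n\le T$, $f\in C_b^\infty(M^n)$ and
$F=f(X_{t_1},\dots,X_{t_n})$. Then for all $x\in M$
\[
|\nabla_x\E_xF|^2\le\Lambda_p(T)\,\e^{\kappa T}\,
\E_x\Big(\sum_{i=1}^n|\nabla_if|(X_{t_1},\dots,X_{t_n})\Big)^2.
\]
\end{prp}

\subsection{Cylindrical functionals}

Fix the starting point. We identify $T_{X_t}M$ with $\R^d$ by the
horizontal lift of $X$. Let $w$ be the driving Brownian motion and $\F_t$
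its filtration, and let $\|\cdot\|$ be the $L^2(\mathbb P)$-norm. Put
$\RR v=\Ric v-\nabla_vZ$ and $\dv_Z=\dv+\ip Z\cdot$. Define
\[
\partial_tQ_{t,s}=-\tfrac12\RR(X_t)Q_{t,s},\qquad Q_{s,s}=\mathrm{Id}.
\]
Its operator norm is at most $\e^{A(t-s)/2}$.

A \emph{cylindrical function of horizon $\tau$} is an expression
\[
G=g(X_{t_1},\dots,X_{t_n};X_\tau),\qquad0<t_1<\dots<t_n\le\tau,\quad
g\in C_b^\infty(M^{n+1}).
\]
A \emph{cylindrical field} $Y$ is defined in the same way, with values in
$T_{X_\tau}M$. The operators $\nabla$, $\dv_Z$, $\curl$ act on the last
variable and $\nabla_i$ acts on the $i$-th. We set
\[
|DG|=\sum_{i=1}^n|\nabla_iG|,\qquad|DY|=\sum_{i=1}^n|\nabla_iY|,
\]
and write $\|DG\|$, $\|DY\|$ for the norms of these variables. For
$t\le\tau$ let
\[
G_t=\E[G\,|\,\F_t],\qquad Y_t=\E[Q_{\tau,t}^*Y\,|\,\F_t].
\]
By the Markov property these are cylindrical of horizon $t$, the variables
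$X_{t_i}$ with $t_i\le t$ being parameters. For such $i$, the derivative
$\nabla_i$ commutes with the conditional expectation.

Let $\dd_Z^*=\dd^*-\iota_Z$. The semigroup $Y\mapsto\E_x[Q_{t,0}^*Y(X_t)]$
has generator $-\frac12(\dd\,\dd_Z^*+\dd_Z^*\dd)$, and it maps $\nabla f$ to
$\nabla P_tf$. So between consecutive times $t_i$, It\^o's formula gives
\begin{equation}\label{ito}
\dd G_t=\ip{\nabla G_t}{\dd w_t},\qquad
\dd Y_t=\nabla_{\dd w_t}Y_t+\tfrac12\RR^*Y_t\,\dd t,
\end{equation}
and $\nabla G_t$ satisfies the same equation as $Y_t$. At $t_i$ the
processes $G_t$ and $Y_t$ are continuous. Since the $i$-th and the last
variable are identified just before $t_i$, the chain rule gives
\begin{equation}\label{jump}
\nabla G_{t_i-}=\nabla G_{t_i}+\nabla_iG_{t_i},\qquad
\dv_ZY_{t_i-}=\dv_ZY_{t_i}+\tr\nabla_iY_{t_i}.
\end{equation}
Consequently, for $t\le s\le\tau$,
\begin{equation}\label{G}
\nabla G_t=\E\Big[Q_{s,t}^*\nabla G_s+
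\sum_{t<t_i\le s}Q_{t_i,t}^*\nabla_iG\,\Big|\,\F_t\Big].
\end{equation}
Let $\zeta_t=\int_t^{t+1}Q_{s,t}^*\,\dd w_s$, so that
$\E[|\zeta_t|^4\,|\,\F_t]\le c$. For $t\le\tau-1$, It\^o's isometry gives
$\E[G\zeta_t|\F_t]=\int_t^{t+1}\E[Q_{s,t}^*\nabla G_s|\F_t]\,\dd s$. With
\eqref{G} this yields
\begin{equation}\label{B}
\big|\nabla G_t-\E[G\zeta_t\,|\,\F_t]\big|\le c\,\E[\,|DG|\,|\,\F_t].
\end{equation}

\subsection{A hyperbolic weight}

Let $(r_t,b_t)\in\R\times\R^d$ solve the linear equation
\begin{equation}\label{rb}
\begin{aligned}
\dd r&=-\ip b{\dd w},&r_0&=1,\\
\dd b&=-r(\dd w+Z\,\dd t)-(\tfrac12\RR+A)b\,\dd t,\qquad&b_0&=0.
\end{aligned}
\end{equation}
On hyperbolic space with $Z=0$ and $N=d$, one has
$r_t=\e^{-Nt/2}\cosh\rho(X_0,X_t)$. In general, \eqref{ito} shows that for
every cylindrical field
\begin{equation}\label{pair}
\frac{\dd}{\dd t}\E\ip{b_t}{Y_t}=-A\,\E\ip{b_t}{Y_t}-\E[r_t\dv_ZY_t].
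\end{equation}

\begin{lem}\label{weight}
We have $|b_t|<r_t$, $\E r_t=1$, $\E r_t^2\le\e^t$ and
$\E r_t^{-1}\le\e^t$. If $G$ is a cylindrical function of horizon
$\tau\ge s$, then
\begin{equation}\label{flux}
\e^{-Ns/2}|\nabla G_0|\le\E[r_s|\nabla G_s|]+2\e^{s/2}\|DG\|.
\end{equation}
\end{lem}

\begin{proof}
Until $r$ hits zero, put $\xi=b/r$ and $J_k=\xi e_k^*-\xi_k\mathrm{Id}$,
where $(e_k)$ is the canonical basis. Let $V$ be the invertible matrix
solution of
\[
\dd V=\sum_kJ_kV\,\dd w^k-\tfrac12(\RR+N)V\,\dd t,\qquad V_0=\mathrm{Id}.
\]
The matrix $\Sigma=r^2\mathrm{Id}-bb^*$ satisfies $J_k\Sigma=r^2J_k$, so that
\[
\sum_kJ_k\Sigma J_k^*=(d-2)bb^*+|b|^2\mathrm{Id}.
\]
By \eqref{rb}, the martingale part of $\Sigma$ is
$\sum_k(J_k\Sigma+\Sigma J_k^*)\,\dd w^k$, and its drift is
\[
(|b|^2-r^2)\mathrm{Id}+r(Zb^*+bZ^*)
+\tfrac12(\RR bb^*+bb^*\RR^*)+2Abb^*.
\]
This drift equals
\[
\sum_kJ_k\Sigma J_k^*-\tfrac12(\RR\Sigma+\Sigma\RR^*)-N\Sigma+\Theta,
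\]
where $\Theta$ is symmetric and, by \eqref{CD},
\[
\ip{\Theta z}z=r^2\big(\ip{\RR z}z+A|z|^2\big)
+2r\ip Zz\ip bz+(N-d)\ip bz^2\ge0.
\]
The matrix $VV^*$ solves the same equation without $\Theta$. By variation
of constants,
\[
\Sigma_t=V_t\Big(\mathrm{Id}+\int_0^tV_s^{-1}\Theta_s(V_s^*)^{-1}\dd s\Big)V_t^*
\ge V_tV_t^*>0.
\]
Hence $|\xi|<1$, and the operator norm of $V$ is at most $r$. Since
$\dd r=-r\ip\xi{\dd w}$ with $|\xi|<1$, the process $r$ never hits zero and
the moment bounds follow.

Let $v_t=V_tz$ with $|z|=1$. The Hessian $\nabla^2G_t$ is symmetric, so
\[
\sum_k\ip{\nabla^2G_t\,e_k}{J_kv_t}
=\nabla^2G_t(v_t,\xi)-\nabla^2G_t(\xi,v_t)=0.
\]
Thus $\e^{Nt/2}\ip{\nabla G_t}{v_t}$ is a martingale between the times
$t_i$. By \eqref{jump} and $|v_t|\le r_t$,
\[
|\ip{\nabla G_0}z|\le\e^{Ns/2}\,
\E\Big[r_s|\nabla G_s|+|DG|\sup_{t\le s}r_t\Big].
\]
Doob's inequality gives \eqref{flux}.
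\end{proof}

\subsection{Comparison with a one-dimensional heat equation}

For $f\in C_b^\infty(M)$, formula \eqref{pair} shows that
$U(t,\sigma)=\E[r_tf(X_\sigma)]$ solves
\[
2\partial_\sigma U=\partial_t^2U+A\partial_tU\quad(0<t<\sigma),\qquad
\partial_tU(0,\sigma)=0.
\]
We need a version of this for conditional variances. Fix a smooth
probability density $\vartheta$ supported in $(0,1)$. Let $\ell\ge1$,
$\tau\ge\ell+3$, $R\ge2$ and $\eta\in(0,1]$. Let $G$ be a cylindrical
function of horizon $\tau$ with $|G|\le R$, and put
$h_\sigma=\Var(G\,|\,\F_\sigma)$. On the triangle
$\mathbb T=\{0\le t\le\sigma\le\ell\}$ define
\[
U_j(t,\sigma)=\int_0^1\vartheta(s)\,
\E\big[r_t(h_{\sigma+s}+\eta)^{j/2}\big]\,\dd s,\qquad j=1,2.
\]
The error will be measured by
\begin{equation}\label{delta}
\delta=(R/\eta)^c\big(\e^{c\ell}\|\nabla G\|+\e^{c\tau}\|DG\|\big).
\end{equation}
It is essential that the coefficient of $\|\nabla G\|$ does not depend on
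$\tau$. We call $\varphi$ a \emph{subsolution} if $\varphi$ and
$\partial_t\varphi$ are Lipschitz on $\mathbb T$,
$\partial_t\varphi(0,\cdot)=0$, and
$2\partial_\sigma\varphi\le\partial_t^2\varphi+A\partial_t\varphi$ a.e.

\begin{prp}\label{comp}
For every subsolution $\varphi$ and $j=1,2$,
\[
\sup_{\mathbb T}(\varphi-U_j)\le
\sup_{0\le s\le\ell}(\varphi-U_j)^+(s,s)+\delta.
\]
\end{prp}

This is proved in the Appendix. We shall use three subsolutions. The first
is
\[
\varphi_0=\e^{-At/2-A^2\sigma/8}\psi,\qquad
\psi=\frac{(1+At/2)\,y^2}{(1+\sigma)^7},\qquad
y=\Big(1-\frac{t^2}{1+\sigma}\Big)^+.
\]
It satisfies the boundary condition, and the differential inequality
amounts to $\partial_\sigma\psi\le\frac12\partial_t^2\psi$. Where $y>0$,
\begin{align*}
(1+\sigma)^8\big(\tfrac12\partial_t^2\psi-\partial_\sigma\psi\big)
&=(1+At/2)(4-8y+9y^2)-2Aty\\
&\ge(1+At/2)(2-3y)^2\ge0.
\end{align*}
Note that $\varphi_0\le1$ and that $\varphi_0(s,s)=0$ for $s\ge2$. When
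$A>4$ we also have the exact solutions
\[
\varphi_a=\e^{-a(A-a)\sigma/2}\,
\frac{(A-a)\e^{-at}-a\,\e^{-(A-a)t}}{A-2a},\qquad a=1,2.
\]
They satisfy $\varphi_1(s,s)\le c\,\e^{-Ns/2}$ and
$\varphi_2(s,s)\le c\,\e^{-As}$.

\begin{lem}\label{block}
There is $c_0=c_0(N,\beta)$ such that, for $\ell\ge1$ and every
cylindrical function $G$ of horizon $\tau\ge\ell+3$,
\[
|\nabla G_0|^2\le c_0(1+\ell)^p\e^{\kappa\ell}\,\E h_\ell
+\frac\kappa4h_0+\e^{c_0\ell}\|\nabla G\|^2+\e^{c_0\tau}\|DG\|^2,
\]
where $h_\sigma=\Var(G\,|\,\F_\sigma)$.
\end{lem}

\begin{proof}
(a) Suppose first that $|G|\le R$, and put $m=|\E[G\zeta_0]|\le cR$. We
allow the constant in \eqref{delta} to increase. Let $s\le\ell$ and
$\sigma\in[s,s+1]$. Since $\zeta_\sigma$ is conditionally centered,
$|\E[G\zeta_\sigma|\F_\sigma]|\le c\sqrt{h_\sigma}$. So \eqref{G} and
\eqref{B} give
\[
|\nabla G_s|\le c\,\E\big[\sqrt{h_\sigma}+|DG|\,\big|\,\F_s\big].
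\]
Inserting this in \eqref{flux}, and using \eqref{B} at time $0$, we get
\begin{equation}\label{diag}
U_1(s,s)\ge c^{-1}m\,\e^{-Ns/2}-\delta,\qquad0\le s\le\ell.
\end{equation}
As $m\le cR$, lower bounds of this type may be squared, by means of
$((x-\delta)^+)^2\ge x^2-2x\delta$ for $x\ge0$.

Consider the first pair in \eqref{pairs}. By Jensen's inequality and
$\E r_s=1$, we have $U_2(s,s)\ge U_1(s,s)^2$. Hence
$U_2(s,s)\ge c^{-1}m^2\varphi_0(s,s)-\delta$ for all $s\le\ell$, and
Proposition \ref{comp} yields
\begin{equation}\label{L2}
U_2(0,\ell)\ge c^{-1}m^2(1+\ell)^{-p}\e^{-\kappa\ell}-\delta.
\end{equation}
For the second pair, \eqref{diag} and comparison with a multiple of
$\varphi_1$ give
\begin{equation}\label{L1}
U_1(0,s)\ge c^{-1}m\,\e^{-(A-1)s/2}-\delta,\qquad0\le s\le\ell.
\end{equation}
By the Cauchy--Schwarz inequality,
$U_1(0,s)^2\le\E[r_s^{-1}]\,U_2(s,s)\le\e^sU_2(s,s)$. Therefore
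\[
U_2(s,s)\ge c^{-1}m^2\e^{-As}-\delta.
\]
Comparison with a multiple of $\varphi_2$ gives \eqref{L2} again. Finally,
$\E h_\sigma$ is nonincreasing, so $U_2(0,\ell)\le\E h_\ell+\eta$. In both
cases we have shown that
\begin{equation}\label{bounded}
m^2\le c(1+\ell)^p\e^{\kappa\ell}(\E h_\ell+\eta)+\delta.
\end{equation}

(b) Let $G$ be arbitrary. If $h_0=0$, the lemma follows from \eqref{B}.
Otherwise we may assume that $\E G=0$ and $h_0=1$. Let $\chi$ be smooth,
nondecreasing and $1$-Lipschitz, with $|\chi|\le R$ and $\chi(z)=z$ for
$|z|\le R/2$. Replacing $G$ by $\chi(G)$ does not increase $|\nabla G|$,
$|DG|$ or $h_\ell$. By H\"older's and Chebyshev's inequalities,
$|\E[(G-\chi(G))\zeta_0]|\le cR^{-1/2}$. Now \eqref{B}, and \eqref{bounded}
applied to $\chi(G)$, give
\[
|\nabla G_0|^2\le c(1+\ell)^p\e^{\kappa\ell}(\E h_\ell+\eta)
+\frac cR+c\|DG\|^2+\delta.
\]
Choose $R$, depending only on $N$ and $\beta$, with $c/R\le\kappa/12$.
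Choose $\eta=\e^{-c_1\ell}$, with $c_1=c_1(N,\beta)$ so large that the term
containing $\eta$ is at most $\kappa/12$. The lemma follows from
$\delta\le\kappa/12+3\delta^2/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
Regard $F$ as a cylindrical function of horizon $T$ that does not depend on
the last variable. Let $\mathscr M(s)$ be the least constant such that
\[
|\nabla F_0|^2\le\mathscr M(s)\,\e^{\kappa T}\|DF\|^2
\]
for all starting points, all $T\le s$ and all such $F$. The function
$\mathscr M$ is nondecreasing, and $\mathscr M(s)\le\e^{As}$ by \eqref{G}.
By the Markov property,
\[
\|\nabla F_t\|^2\le\mathscr M(T-t)\,\e^{\kappa(T-t)}\|DF\|^2.
\]
Put $\gamma=\min\{1/2,\kappa/(2c_0)\}$, $\tau=\gamma T$ and
$\ell=\gamma^2T$. Then $c_0\tau\le\kappa T$ and $c_0\ell\le\kappa\tau/2$.
For $T\ge T_0(N,\beta)$ we also have $\ell\ge3$, $\tau\ge\ell+3$ and
$\e^{-\kappa\tau/2}\le1/4$. Apply Lemma \ref{block} to $G=F_\tau$, for which
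\[
\|DG\|\le\|DF\|,\qquad
\E h_\sigma=\int_\sigma^\tau\|\nabla F_t\|^2\,\dd t.
\]
We obtain
\[
|\nabla F_0|^2\le\Big(\frac{c_0}\kappa(1+T)^p\mathscr M(T-\ell)
+\frac14\mathscr M(T)+\frac14\mathscr M(T)+1\Big)\e^{\kappa T}\|DF\|^2.
\]
Take the supremum over $T\le s$, using $\mathscr M(T_0)\le\e^{AT_0}$ for
$T\le T_0$, and absorb the term $\frac12\mathscr M(s)$. This gives
\[
\mathscr M(s)\le c(1+s)^p\big(1+\mathscr M((1-\gamma^2)s)\big).
\]
After at most $c\log(2+s)$ iterations the argument is below $1$. Hence
$\mathscr M(s)\le\Lambda_p(s)$.
\end{proof}

\subsection{The finite-dimensional inequality}

We return to a general $K>0$. Put $\theta=\kappa/A$ and
\begin{equation}\label{const}
\lambda(t)=\Lambda_p(KT)\,\e^{\theta Kt},\qquad
C=\int_0^T\lambda(t)\,\dd t.
\end{equation}
By scaling and the Markov property, Proposition \ref{grad} gives
\begin{equation}\label{cond}
|\nabla F_t|^2\le\lambda(T-t)\,\E[\,|DF|^2\,|\,\F_t],\qquad0\le t\le T.
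\end{equation}
For $I=\{t_1<\dots<t_n\}\subset(0,T]$, write $X_I=(X_{t_1},\dots,X_{t_n})$.
On $M^I$ define $d_I(z,z')=\max_i\rho(z_i,z_i')$ and
\[
S_sf(z)=\inf_{z'\in M^I}\Big\{f(z')+\frac{d_I(z,z')^2}{2s}\Big\}.
\]

\begin{prp}\label{HJ}
For every bounded Lipschitz function $f$ on $M^I$, all $x,y\in M$ and all
$s>0$,
\begin{equation}\label{dual}
\log\E_x\e^{S_{s+C}f(X_I)}\le\E_yf(X_I)+\frac{\lambda(T)}{2s}\rho(x,y)^2.
\end{equation}
\end{prp}

\begin{proof}
The function $(a,z)\mapsto S_af(z)$ is bounded and Lipschitz, with $S_0f=f$.
The norm dual to $\max_i|v_i|$ is $\sum_i|v_i|$, so the Hamilton--Jacobi
inequality (see \cite{BGL}) reads
\[
\partial_aS_af+\tfrac12\Big(\sum_i|\nabla_iS_af|\Big)^2\le0\quad\text{a.e.}
\]
For $\varepsilon>0$ put
$f_a^\varepsilon=\int_0^1\vartheta(u)P_\varepsilon^{\otimes n}
S_{a+\varepsilon u}f\,\dd u$. This is smooth in $(a,z)$ with bounded
derivatives, and it converges boundedly to $S_af$ as $\varepsilon\to0$. Let
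$F^a=f_a^\varepsilon(X_I)$. From
$|\nabla P_\varepsilon\cdot|\le\e^{K\varepsilon/2}P_\varepsilon|\nabla\cdot|$
and Jensen's inequality,
\begin{equation}\label{sub}
\partial_aF^a+\tfrac12\e^{-K\varepsilon}|DF^a|^2\le0.
\end{equation}
Let $a(t)=s+\e^{K\varepsilon}\int_0^t\lambda(T-u)\,\dd u$ and
$m_t=\E_x[F^{a(t)}\,|\,\F_t]$. The drift of $\e^{m_t}$ is
\[
\e^{m_t}\Big(\tfrac12|\nabla F^a_t|^2
+a'(t)\,\E_x[\partial_aF^a\,|\,\F_t]\Big)\Big|_{a=a(t)},
\]
which is nonpositive by \eqref{cond} and \eqref{sub}. Therefore
$\log\E_x\e^{F^{a(T)}}\le\E_xF^s$.

Next let $(x_u)_{u\in[0,1]}$ be a minimal geodesic from $y$ to $x$, and put
$q^2=\E_{x_u}|DF^{su}|^2$. By \eqref{cond} and \eqref{sub},
\[
\frac{\dd}{\dd u}\E_{x_u}F^{su}\le
\sqrt{\lambda(T)}\,\rho(x,y)\,q-\frac s2\e^{-K\varepsilon}q^2
\le\e^{K\varepsilon}\frac{\lambda(T)}{2s}\rho(x,y)^2.
\]
Integrate in $u$, combine the two estimates, and let $\varepsilon\to0$.
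\end{proof}

\section{Proof of Theorem \ref{T1}}

We now assume only \eqref{CD} and \eqref{curl}.

\subsection{Conformal changes of metric}

The following construction is that of \cite{TW,FWW}. We have to check that
it almost preserves the dimension bound as well; see \cite{St} for general
formulas of this kind.

\begin{lem}\label{conf}
Let $\varepsilon\in(0,1)$. For all large $n$ there is a connected open set
$M'\supset B(o,n)$, with a complete metric $g'\ge g$ and an operator
$\LL'=\Delta'+Z'$, such that $(g',\LL')=(g,\LL)$ on $B(o,n)$. Moreover,
$(M',g',Z')$ satisfies $(H)$, \eqref{curl} and
$CD\big(-(1+\varepsilon)K,\,N/(1-\varepsilon)\big)$.
\end{lem}

\begin{proof}
By \cite{BL} and \cite[Theorem 1.1]{W11}, \eqref{CD} implies
\[
|\nabla P_tu|^2+\frac tN(\LL P_tu)^2\le\e^{Kt}P_t|\nabla u|^2
\]
for smooth $u$ that are constant outside a compact set. Choose such a
function $u_n$ with $|\nabla u_n|\le2$ and
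$|u_n-\min\{\rho(o,\cdot),4n\}|\le1$. Then $\nabla P_1u_n$, $\LL P_1u_n$
and $P_1u_n-u_n=\frac12\int_0^1\LL P_tu_n\,\dd t$ are bounded uniformly in
$n$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,2]$ and to
$0$ on $[3,\infty)$. For large $n$, the function $f=\chi(P_1u_n/n)$ has
compact support, equals $1$ on $B(o,n)$, and satisfies
$|\nabla f|+|\LL f|=O(1/n)$ uniformly.

Let $M'$ be the component of $\{f>0\}$ containing $o$. Put $g'=f^{-2}g$ and
$\LL'=f^2\LL$, so that $Z'=f^2Z+(d-2)f\nabla f$. The metric $g'$ is
complete because $f$ is Lipschitz and vanishes on $\partial M'$. Let
$(E_i)$ be a local $g$-orthonormal frame. In the $g'$-orthonormal frame
$(fE_i)$, the structure coefficients and the components of $Z'$ extend
smoothly across $\partial M'$. Hence so do the components of all covariant
derivatives of the curvature and of $Z'$. As $M'$ is relatively compact,
$(H)$ holds. The $1$-form $g'(Z',\cdot)$ equals
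$g(Z,\cdot)+(d-2)\,\dd\log f$. Its exterior derivative has $g'$-norm
$f^2|\curl Z|\le\beta K$.

Recall from \cite{Ba} that \eqref{CD} is equivalent to
$\Gamma_2(u)\ge(\LL u)^2/N-K|\nabla u|^2$ for all smooth $u$, where
$\Gamma_2(u)=\frac12\LL|\nabla u|^2-\ip{\nabla u}{\nabla\LL u}$. Put
$B=\Gamma_2(u)+K|\nabla u|^2$. Then $B\ge(\LL u)^2/N$, and
$B\ge|\nabla^2u|^2$ by Bochner's formula. Direct calculation gives
\begin{align*}
\Gamma_2'(u)&=f^4\Gamma_2(u)+\tfrac12f^2(\LL f^2)|\nabla u|^2
+4f^3\nabla^2u(\nabla f,\nabla u)-2f^3\ip{\nabla f}{\nabla u}\LL u\\
&\ge(1-\varepsilon)f^4B-\Big(K+\tfrac12|\LL f^2|
+\frac{(2+\sqrt N)^2}{\varepsilon}|\nabla f|^2\Big)f^2|\nabla u|^2.
\end{align*}
Since $f^4B\ge(\LL'u)^2/N$ and $f^2|\nabla u|^2=|\nabla'u|_{g'}^2$, the
last assertion holds for large $n$.
\end{proof}

\subsection{Completion of the proof}

Use the first pair in \eqref{pairs} if $N\le5$ and the second if $N>5$.
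Then $\theta=\theta_N$, and $\Lambda_p\le\Lambda$ for a suitable constant
$c$ in Theorem \ref{T1}.

We claim that \eqref{dual} holds on $M$. Apply Proposition \ref{HJ} on the
manifold $M'$ of Lemma \ref{conf}, with the same type of pair. Since
$\rho\le\rho'$ on $M'$, the restriction of $f$ is Lipschitz and
$S_af\le S_a'f$ on $(M')^I$. For large $n$ we have $\rho'(x,y)=\rho(x,y)$.
The two diffusions have the same law until they leave $B(o,n)$. By
non-explosion, their laws on $[0,T]$ therefore converge to each other in
total variation as $n\to\infty$. Let $n\to\infty$ and then
$\varepsilon\to0$. The constants are locally bounded in $N$ and $S_af$ is
continuous in $a$, so the claim follows.

Take $x=y=o$ and let $s\to0$. Denoting by $\mu_I$ the law of $X_I$, we get
$\log\mu_I(\e^{S_Cf})\le\mu_I(f)$. Let $\nu=F\mu$ have finite entropy, and
let $\nu_I$ be its marginal on $M^I$. The entropy inequality gives
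\[
\nu_I(S_Cf)-\mu_I(f)\le\mu(F\log F).
\]
By Kantorovich duality, as in \cite{BG},
$W_{2,d_I}^2(\nu_I,\mu_I)\le2C\mu(F\log F)$.

We pass to the path space as in \cite[Section 2.2]{FWW}. Let $I_k$ be
finite sets increasing to a dense subset of $(0,T]$. Using conditional
laws, lift an optimal coupling of $\nu_{I_k}$ and $\mu_{I_k}$ to a coupling
$\pi_k$ of $\nu$ and $\mu$. These couplings are tight, and any weak limit
point $\pi$ satisfies $\pi(d_{I_k}^2)\le2C\mu(F\log F)$ for every $k$.
Since $d_{I_k}\uparrow d_\infty$, this proves \eqref{main}. The optimality
of $\theta_N$ was shown in Example 1.1. \qed

\section{An extension to free path spaces}

For a probability measure $\nu$ on $M$, let $\mu_\nu=\int\mu_x\,\nu(\dd x)$.
The next result is the counterpart of \cite[Theorem 4.1]{FWW} with the
optimal exponent.

\begin{thm}
Under the assumptions of Theorem \ref{T1},
\[
W_{2,d_\infty}^2(\mu_x,\mu_y)\le\Lambda(KT)\,\e^{\theta_NKT}\rho(x,y)^2,
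\qquad x,y\in M.
\]
If $W_{2,\rho}^2(f\nu,\nu)\le C_0\,\nu(f\log f)$ for all probability
densities $f$, then for $F\ge0$ with $\mu_\nu(F)=1$,
\[
W_{2,d_\infty}^2(F\mu_\nu,\mu_\nu)\le\Lambda(KT)
\Big(C_0\e^{\theta_NKT}+2\,\frac{\e^{\theta_NKT}-1}{\theta_NK}\Big)
\mu_\nu(F\log F).
\]
\end{thm}

\begin{proof}
By \eqref{dual}, Jensen's inequality and Kantorovich duality, the squared
Wasserstein distance between the $I$-marginals of $\mu_x$ and $\mu_y$ is at
most $(1+C/s)\lambda(T)\rho(x,y)^2$. Let $s\to\infty$ and refine $I$ as in
Section 3. This proves the first assertion.

For the second, put $u(y)=\E_yf(X_I)$ and $s=C_0\lambda(T)/2$. By
\eqref{dual} and the dual form \cite{BG} of the assumption on $\nu$,
\[
\mu_\nu\big(\e^{S_{s+C}f(X_I)}\big)\le
\int\exp\Big[\inf_y\Big\{u(y)+\frac{\rho(x,y)^2}{C_0}\Big\}\Big]\nu(\dd x)
\le\e^{\nu(u)}.
\]
The argument of Section 3 now gives the inequality with constant
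$2(s+C)$.
\end{proof}

\section{Appendix: proof of Proposition \ref{comp}}

We use the setting of Section 2, with $K=A$. The aim is to commute the
divergence with conditional expectations. This involves mixed second
derivatives of $G$, which are not controlled by $\|DG\|$. We therefore
replace the gradient by a regularized field.

\begin{lem}\label{A1}
Let $H$ be a cylindrical function and $Y$ a cylindrical field, both of
horizon $\sigma$. Put $\epsilon=\|\nabla H-Y\|+\|DH\|+\|DY\|$. Then for
$t\le s\le\sigma$,
\[
\|\nabla H_t-Y_t\|+\big\|\dv_ZY_t-\E[\dv_ZY_s\,|\,\F_t]\big\|
\le c\,\e^{c\sigma}\epsilon.
\]
\end{lem}

\begin{proof}
Let $E_t=\nabla H_t-Y_t$ and $E^*=\sup_{t\le\sigma}|E_t|$. By \eqref{G},
\[
|E_t|\le\e^{A\sigma/2}\,\E[\,|E_\sigma|+|DH|\,|\,\F_t].
\]
Doob's inequality gives $\|E^*\|\le2\e^{A\sigma/2}\epsilon$, which bounds
the first term. Apply It\^o's formula to $|E_t|^2$. By \eqref{ito} and
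\eqref{jump},
\[
\E\int_0^\sigma|\nabla E_t|^2\,\dd t\le
(1+A\sigma)\|E^*\|^2+2\E[E^*|DH|]\le c\,\e^{c\sigma}\epsilon^2.
\]
Between the times $t_i$, the process $\dv_ZY_t=-\dd_Z^*Y_t$ has drift
$-\frac12(\dd_Z^*)^2\curl Y_t$. The formal adjoint of $\dd_Z^*$ is
$\dd-Z\wedge$, whose square is $-(\curl Z)\wedge$. By \eqref{curl}, the
drift is thus bounded by
\[
c|\curl Y_t|=c|\curl E_t|\le c|\nabla E_t|.
\]
By \eqref{jump}, the jump at $t_i$ is at most
$c\,\e^{A\sigma/2}\E[\,|\nabla_iY|\,|\,\F_{t_i}]$. Summing the drift and the
jumps bounds the second term.
\end{proof}

\begin{lem}\label{A2}
Let $G$ be a cylindrical function of horizon $\tau\ge2$. There is a
cylindrical field $\Gamma$ of horizon $\tau-1$ such that, for
$\sigma\le\tau-2$,
\begin{gather*}
|\Gamma_\sigma|\le\e^{c\tau}\sup|G|,\qquad
\|\Gamma_\sigma-\nabla G_\sigma\|+\|D\Gamma_\sigma\|\le\e^{c\tau}\|DG\|,\\
\|\dv_Z\Gamma_\sigma\|\le c\|\nabla G\|+\e^{c\tau}\|DG\|.
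\end{gather*}
\end{lem}

\begin{proof}
Take $\Gamma=\E[G\zeta_{\tau-1}\,|\,\F_{\tau-1}]$. By It\^o's isometry and
\eqref{G},
\[
\Gamma=\E\Big[Q_{\tau,\tau-1}^*\nabla G+\sum_{t_i>\tau-1}
(t_i-\tau+1)Q_{t_i,\tau-1}^*\nabla_iG\,\Big|\,\F_{\tau-1}\Big].
\]
So $\Gamma$ is a cylindrical field, and
$\|\Gamma\|\le c(\|\nabla G\|+\|DG\|)$. Its definition gives
$|\Gamma|\le c\sup|G|$. Differentiating the definition in the parameters
$X_{t_i}$, $t_i\le\tau-1$, gives
\[
|D\Gamma|\le\E[\,|DG|\,|\zeta_{\tau-1}|\,|\,\F_{\tau-1}],
\]
whence $\|D\Gamma\|\le c\|DG\|$. In view of \eqref{B}, Lemma \ref{A1}
applies to $H=G_{\tau-1}$ and $Y=\Gamma$ with $\epsilon\le c\|DG\|$. This
proves the first two estimates.

By \eqref{ito} and \eqref{CD}, the drift of $|\Gamma_s|^2$ is
\[
|\nabla\Gamma_s|_{HS}^2+\ip{\RR\Gamma_s}{\Gamma_s}
\ge\frac1N(\dv_Z\Gamma_s)^2-A|\Gamma_s|^2.
\]
Integrating over $[\tau-2,\tau-1]$, we find $s$ in this interval with
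$\|\dv_Z\Gamma_s\|\le c\|\Gamma\|$. Lemma \ref{A1} transfers this bound to
time $\sigma$, with an error of at most $\e^{c\tau}\|DG\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
As before, the constant in \eqref{delta} may increase. Put $G^{(1)}=G$ and
$G^{(2)}=G^2$, and let $\Gamma^{(1)},\Gamma^{(2)}$ be the corresponding
fields from Lemma \ref{A2}. The function
$\Psi(z_1,z_2)=(z_2-z_1^2+\eta)^{j/2}$ is smooth near the set
$\{z_1^2\le z_2\le R^2\}$. On this set its first and second derivatives
$\Psi_k,\Psi_{kl}$ are bounded by $(R/\eta)^c$. For $\sigma\le\ell+1$,
define cylindrical functionals of horizon $\sigma$ by
\[
H^\sigma=\Psi(G^{(1)}_\sigma,G^{(2)}_\sigma)=(h_\sigma+\eta)^{j/2},\qquad
Y^\sigma=\sum_k\Psi_k\,\Gamma^{(k)}_\sigma.
\]
The derivatives of $\Psi$ are always evaluated at
$(G^{(1)}_\sigma,G^{(2)}_\sigma)$. By Lemma \ref{A2} and the chain rule,
\begin{equation}\label{eps}
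\|\nabla H^\sigma-Y^\sigma\|+\|DH^\sigma\|+\|DY^\sigma\|
\le(R/\eta)^c\e^{c\tau}\|DG\|.
\end{equation}
For $0\le t\le\sigma\le\ell+1$ put
\[
u(t,\sigma)=\E[r_tH^\sigma],\qquad v(t,\sigma)=\E\ip{b_t}{Y_t^\sigma}.
\]

(a) By \eqref{rb} and \eqref{ito}, $\partial_tu=-\E\ip{b_t}{\nabla H_t^\sigma}$.
Recall that $\|b_t\|\le\|r_t\|\le\e^{t/2}$. Lemma \ref{A1} and \eqref{eps}
then give
\begin{equation}\label{e1}
\partial_tu=-v+e_1,\qquad|e_1|\le\delta.
\end{equation}

(b) By \eqref{pair}, $\partial_tv=-Av-\E[r_t\dv_ZY_t^\sigma]$. By Lemma
\ref{A1} and \eqref{eps}, replacing $\dv_ZY_t^\sigma$ here by
\[
\dv_ZY^\sigma=\sum_{k,l}\Psi_{kl}\ip{\nabla G^{(l)}_\sigma}{\Gamma^{(k)}_\sigma}
+\sum_k\Psi_k\dv_Z\Gamma^{(k)}_\sigma
\]
causes an error of at most $\delta$. By Lemma \ref{A2}, the last sum also
contributes at most $\delta$. This is the only place where $\|\nabla G\|$
enters, and its coefficient is at most $(R/\eta)^c\e^{c\ell}$. On the other
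hand, It\^o's formula in $\sigma$ gives
\[
2\partial_\sigma u=\E\Big[r_t\sum_{k,l}\Psi_{kl}
\ip{\nabla G^{(l)}_\sigma}{\nabla G^{(k)}_\sigma}\Big].
\]
To compare the two expressions, note that
$\E[\int_t^\tau|\nabla G^{(l)}_\sigma|^2\dd\sigma\,|\,\F_t]\le R^4$. The
Cauchy--Schwarz inequality, applied first conditionally on $\F_t$, yields
\begin{multline*}
\E\Big[r_t\int_t^{\ell+1}|\nabla G^{(l)}_\sigma|\,
|\Gamma^{(k)}_\sigma-\nabla G^{(k)}_\sigma|\,\dd\sigma\Big]\\
\le R^2\|r_t\|\Big(\int_t^{\ell+1}
\|\Gamma^{(k)}_\sigma-\nabla G^{(k)}_\sigma\|^2\dd\sigma\Big)^{1/2}
\le\delta.
\end{multline*}
Altogether,
\begin{equation}\label{e2}
\partial_tv=-Av-2\partial_\sigma u+e_2,\qquad
\int_t^{\ell+1}|e_2(t,\sigma)|\,\dd\sigma\le\delta.
\end{equation}

(c) Write $\bar f(t,\sigma)=\int_0^1\vartheta(s)f(t,\sigma+s)\,\dd s$, so
that $\bar u=U_j$. On $\mathbb T$ define
\[
\hat U(t,\sigma)=U_j(t,\sigma)-\int_0^t\bar e_1(s,\sigma)\,\dd s.
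\]
Then $\partial_t\hat U=-\bar v$, which vanishes at $t=0$, and both $\hat U$
and $\partial_t\hat U$ are Lipschitz. Since $\vartheta$ is smooth,
\eqref{e1} and \eqref{e2} bound $\bar e_1$, $\partial_\sigma\bar e_1$ and
$\bar e_2$ uniformly by $\delta$. Therefore
\[
|\hat U-U_j|\le\delta,\qquad
|2\partial_\sigma\hat U-\partial_t^2\hat U-A\partial_t\hat U|\le\delta
\quad\text{a.e.}
\]
Let $a=\sup_s(\varphi-U_j)^+(s,s)$. The function
$\phi=\varphi-\hat U-a-(1+\sigma)\delta$ is a subsolution and is
nonpositive on the diagonal. Hence
\[
\frac{\dd}{\dd\sigma}\int_0^\sigma(\phi^+)^2\e^{At}\,\dd t
\le\int_0^\sigma\phi^+\,\partial_t(\e^{At}\partial_t\phi)\,\dd t\le0.
\]
Thus $\phi\le0$, and so $\varphi-U_j\le a+(2+\ell)\delta$ on $\mathbb T$.
The factor $2+\ell$ is absorbed into the constant in \eqref{delta}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} M. Arnaudon, A. Thalmaier, Li--Yau type gradient estimates and
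Harnack inequalities by stochastic analysis, arXiv:0902.2681.

\bibitem{Ba} D. Bakry, L'hypercontractivit\'e et son utilisation en
th\'eorie des semigroupes, Lecture Notes in Math. 1581, Springer, 1994.

\bibitem{BL} D. Bakry, M. Ledoux, A logarithmic Sobolev form of the Li--Yau
parabolic inequality, Rev. Mat. Iberoam. 22 (2006).

\bibitem{Bi} J.-M. Bismut, Large Deviations and the Malliavin Calculus,
Birkh\"auser, 1984.

\bibitem{BGL} S. Bobkov, I. Gentil, M. Ledoux, Hypercontractivity of
Hamilton--Jacobi equations, J. Math. Pures Appl. 80 (2001).

\bibitem{BG} S. Bobkov, F. G\"otze, Exponential integrability and
transportation cost related to logarithmic Sobolev inequalities,
J. Funct. Anal. 163 (1999).

\bibitem{BGG} F. Bolley, I. Gentil, A. Guillin, Dimensional contraction via
Markov transportation distance, arXiv:1304.1929.

\bibitem{LC} L.-J. Cheng, Stochastic analysis on path space over
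time-inhomogeneous manifolds with boundary, arXiv:1211.3625.

\bibitem{CTT} L.-J. Cheng, A. Thalmaier, J. Thompson, Functional
inequalities on manifolds with non-convex boundary, arXiv:1711.04307.

\bibitem{Ch} S.-Y. Cheng, Eigenvalue comparison theorems and its geometric
applications, Math. Z. 143 (1975).

\bibitem{CM} A. B. Cruzeiro, P. Malliavin, Renormalized differential
geometry on path space: structural equation, curvature, J. Funct. Anal.
139 (1996).

\bibitem{Dr} B. Driver, A Cameron--Martin type quasi-invariance theorem for
Brownian motion on a compact Riemannian manifold, J. Funct. Anal. 110
(1992).

\bibitem{EL} K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat
semigroups, J. Funct. Anal. 125 (1994).

\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the
entropic curvature-dimension condition and Bochner's inequality on metric
measure spaces, Invent. Math. 201 (2015).

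\bibitem{FWW} S. Fang, F.-Y. Wang, B. Wu, Transportation cost inequality on
path spaces with uniform distance, Stochastic Process. Appl. 118 (2008);
arXiv:0712.3139.

\bibitem{Ku} K. Kuwada, Duality on gradient estimates and Wasserstein
controls, J. Funct. Anal. 258 (2010).

\bibitem{LW} P. Li, J. Wang, Complete manifolds with positive spectrum,
J. Differential Geom. 58 (2001).

\bibitem{ZL} Z. Li, On the rigidity of Wasserstein contraction along heat
flows, arXiv:2505.02280.

\bibitem{OV} F. Otto, C. Villani, Generalization of an inequality by
Talagrand and links with the logarithmic Sobolev inequality, J. Funct.
Anal. 173 (2000).

\bibitem{St} K.-T. Sturm, Ricci tensor for diffusion operators and
curvature-dimension inequalities under conformal transformations and time
changes, J. Funct. Anal. 275 (2018).

\bibitem{T} M. Talagrand, Transportation cost for Gaussian and other
product measures, Geom. Funct. Anal. 6 (1996).

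\bibitem{TW} A. Thalmaier, F.-Y. Wang, Gradient estimates for harmonic
functions on regular domains in Riemannian manifolds, J. Funct. Anal. 155
(1998).

\bibitem{W11} F.-Y. Wang, Equivalent semigroup properties for the
curvature-dimension condition, Bull. Sci. Math. 135 (2011).

\bibitem{W13} F.-Y. Wang, Transportation-cost inequalities on path space
over manifolds with boundary, Doc. Math. 18 (2013); arXiv:0908.2891.

\bibitem{WC} F.-Y. Wang, L.-J. Cheng, Probability versions of Li--Yau type
inequalities and applications, arXiv:2411.03712.

\bibitem{WZ} L. Wu, Z. Zhang, Talagrand's $T_2$-transportation inequality
w.r.t. a uniform metric for diffusions, Acta Math. Appl. Sin. Engl. Ser. 20
(2004).

\end{thebibliography}
\end{document}
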